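# A uniform equivariant local Weyl law. Sharp remainders and $L^p$-bounds in the presence of singular orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact Lie group act isometrically on a closed Riemannian manifold, and let $P$ be an invariant elliptic pseudodifferential operator. We prove a local Weyl law for the reduced spectral function of $P$ that is uniform in the point, the eigenvalue and the isotypic component. The remainder is expressed through the singular values of the infinitesimal action, and is optimal across all orbit types. We also remove the logarithmic loss from the Weyl law for the equivariant counting function, and find the sharp $L^p$-exponents of isotypic spectral clusters for actions with singular orbits. The local law rests on a pigeonhole argument over length scales in place of a resolution of singularities.

## 1. Introduction

The subject of this paper is the spectral function of an elliptic operator with symmetries, and its behaviour where the orbits degenerate. We sharpen the local Weyl laws of Ramacher [13, 14] and the global law of [12], and extend the $L^p$-theory of [13] to singular actions.

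Let $M$ be a closed connected Riemannian manifold of dimension $n$. Let $G$ be a compact Lie group, possibly disconnected or finite, acting isometrically with principal orbits of dimension $\kappa\le n-1$. Let $P$ be a positive self-adjoint elliptic classical pseudodifferential operator of order $m>0$ that commutes with $\pi(g)u(x)=u(g^{-1}x)$. We work with $Q=P^{1/m}$, its principal symbol $q$, and the spectral parameter $\mu=\lambda^{1/m}$.

For an irreducible character $\gamma$ of dimension $d_\gamma$, the projection onto the isotypic component $L^2_\gamma(M)$ is $\Pi_\gamma=d_\gamma\int_G\overline{\gamma(g)}\pi(g)\,dg$, where $\operatorname{vol}G=1$. Choose an orthonormal basis $\{e_j\}$ of $L^2_\gamma(M)$ with $Qe_j=\mu_je_j$, and put
$$e_\gamma(y,x,\mu)=\sum_{\mu_j\le\mu}e_j(y)\overline{e_j(x)},\qquad N_\gamma(\mu)=\#\{j:\mu_j\le\mu\},\qquad \chi_\mu=\mathbf 1_{(\mu,\mu+1]}(Q).$$
Fix an $\operatorname{Ad}$-invariant inner product on the Lie algebra $\mathfrak g$, with orthonormal basis $\{X_i\}$. Write $\widetilde X$ for the vector field generated by $X\in\mathfrak g$. The operator $-\sum\widetilde X_i^2$ acts on $L^2_\gamma(M)$ by a scalar $|\gamma|^2$.

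For trivial $G$, the sharp local Weyl law is due to Hörmander [8]. For general $G$ and $\kappa_x=\dim Gx$, the main theorem of [13, Theorem 4.3] reads
$$e_\gamma(x,x,\mu)=c_\gamma(x)\mu^{n-\kappa_x}+O_x\big(d_\gamma^2(1+|\gamma|)^{\lfloor\kappa_x/2\rfloor+3}\mu^{n-\kappa_x-1}\big);\tag{1.1}$$
compare also Zelditch's Kuznecov formula [18]. Off the singular orbits, [13, Theorem 7.7] controls the dependence on $x$ by a product of desingularization parameters. That bound is not optimal, as observed in [13, Section 8]. For rotations of $S^2$ it gives $s^{-2}$ at distance $s$ from the poles, whereas squares of zonal harmonics have size $\min(\mu,s^{-1})$.

If $G$ is a torus and $|\gamma|\le\mu/\log\mu$, the addendum [14] lowers the loss in $\gamma$ in (1.1) to $1+|\gamma|$. In the absence of singular orbits it also gives cluster bounds independent of such $\gamma$. The dependence on $x$ is the same as in [13].

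To state our result, let $\sigma_1(x)\ge\dots\ge\sigma_\kappa(x)\ge0$ be the largest singular values of $\mathfrak g\ni X\mapsto\widetilde X_x\in T_xM$. They are continuous and $G$-invariant, and exactly $\kappa_x$ of them are non-zero. With a large constant $C_0$, set
$$\sigma_*=\max\big(\{0\}\cup\{\sigma_j(x):\sigma_j(x)\le C_0|\gamma|/\mu\}\big),\qquad R_\gamma(x,\mu)=d_\gamma^2\,\mu^{n-1}\frac{1+\mu\sigma_*}{\prod_{j=1}^\kappa(1+\mu\sigma_j(x))}.\tag{1.2}$$
Theorem 5.1 is the *uniform equivariant local Weyl law*
$$|e_\gamma(y,x,\mu)-W_\gamma(y,x,\mu)|\le C\sqrt{R_\gamma(y,\mu)R_\gamma(x,\mu)},\tag{1.3}$$
with one constant $C$ for all $x,y\in M$, all $\gamma$, and all $\mu\ge1$. The main term $W_\gamma$ is the explicit integral (2.4), which involves only $q$, the metric and the action.

For fixed $x$ and $|\gamma|\le c_x\mu$, the remainder on the diagonal is $O_x(d_\gamma^2\mu^{n-\kappa_x-1})$, with no power of $|\gamma|$. If all orbits have the same dimension, this holds uniformly in $x$. On $S^2$, for fixed $\gamma$, the remainder is $O(\min(\mu,s^{-1}))$. Section 8 shows that for invariant functions $R_\gamma$ is the true maximal size of spectral clusters, at every point and for every action.

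Our second result concerns $N_\gamma$. Its leading term was found by Donnelly [6] and Brüning–Heintze [3]. The remainder estimates known to us for general actions contain logarithms: see [2], and [12], where $O(\mu^{n-\kappa-1}(\log\mu)^\Lambda)$ is proved with $\Lambda$ depending on the orbit structure. Theorem 6.3 gives
$$N_\gamma(\mu)=c_\gamma\mu^{n-\kappa}+O_\gamma(\mu^{n-\kappa-1}).\tag{1.4}$$

For the third result, let $n_0$ be the largest codimension of an orbit, and $n_1\le n_0$ the largest codimension shared by infinitely many orbits. For strictly convex co-spheres and $2\le p\le\infty$, Theorem 7.2 and Proposition 8.2 show that the exact growth exponent of $\|\chi_\mu\Pi_\gamma\|_{L^2\to L^p}$ is
$$\delta_G(p)=\max\Big(n_0\vartheta-\frac12,\ \frac{n_1-1}2\,\vartheta\Big),\qquad\vartheta=\frac12-\frac1p.\tag{1.5}$$
The cases $n_0=n_1=n$ and $n_0=n_1=n-\kappa$ give the exponents of Seeger–Sogge [15] and of [13, Theorem 5.4]. A related Euclidean problem, for block-radial functions, is treated in [11]. If $n_0>n_1$, our upper bound has a logarithm at one value of $p$. It is needed in some examples with $n_1=1$, and we do not decide whether it is needed when $n_1\ge2$. In (1.4) and (1.5), $\gamma$ is fixed.

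The main point behind (1.3) is that the sets $\{g:\operatorname{dist}(gx,x)\le r\}$ increase with $r$ inside a compact group. They can therefore change substantially at only a bounded number of scales. At all other scales, an isotypic wave does not return to the orbit it started from, and each remaining scale costs a constant factor by positivity.

Several ideas are borrowed. Counting scales by monotonicity is modelled on Cheeger–Naber [5]. The series in Proposition 4.1 is a non-abelian substitute for absorbing the character into the phase, as in [14]. Section 6 uses induction over isotropy groups, as in [4, 12], and a commutator argument of the kind introduced by Ivrii [9]. Section 7 uses dyadic rescaling as in [10], and a reduction of dimension similar to Tacy's [17].

We write $h=1/\mu$. The relation $A\ll B$ means $|A|\le CB$, and $A\asymp B$ means $A\ll B\ll A$. In Sections 2–5 no constant depends on $x$, $\gamma$ or $\mu$. We denote by $B(x,r)$ and $T(x,r)$ the $r$-neighbourhoods of $x$ and of $Gx$. For slices and principal orbits we refer to [1].

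## 2. The wave group and the main term

Let $U(t)=e^{-itQ}$. Fix a finite atlas such that every sufficiently small ball lies well inside a chart. The number $t_0>0$ below is small and may be decreased. We use three standard facts [7, 8, 16, 19].

**(W1)** If $f\in C_c^\infty(\mathbb R)$ is constant near $0$, then $f(hQ)$ is a compactly microlocalized semiclassical pseudodifferential operator with principal symbol $f(q)$. For every $N$, its kernel is
$$O\big(h^{-n}(1+\operatorname{dist}(y,z)/h)^{-N}\big).\tag{2.1}$$
If $f$ vanishes near $0$, the kernel of $Af(hQ)$ also satisfies (2.1), uniformly for $A$ in bounded subsets of $\Psi^0(M)$.

**(W2)** Let $A$ be a semiclassical pseudodifferential operator microsupported in a compact subset of $T^*M\setminus0$, with symbol smooth up to $h=0$. For $|t|\le t_0$, the kernel of $U(t)A$ in a chart equals, up to $O(h^\infty)$,
$$h^{-n}\int e^{i\Phi/h}a(t,y,z,\xi;h)\,d\xi,\qquad\Phi=\langle y-z,\xi\rangle-t\zeta(t,y,\xi).\tag{2.2}$$
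Here $a$ is smooth and supported in $|\xi|\asymp1$, and $\zeta>0$ is homogeneous of degree one with $\zeta(0,\cdot)=q$. There is $L_0$ such that the kernel satisfies (2.1) wherever $\operatorname{dist}(y,z)\ge L_0|t|$.

**(W3)** For $\xi\in T_x^*M\setminus0$ and $y=\exp_xv$ near $x$, let $\psi(y,x,\xi)$ solve
$$q(y,d_y\psi)=q(x,\xi),\qquad\psi=0\ \text{ if }\langle v,\xi\rangle=0,\qquad d_y\psi=\xi\ \text{ at }y=x.$$
Then $\psi-tq(x,\xi)$ is a non-degenerate phase function for the canonical relation of $U(t)$ near $t=0$. If $q=|\xi|_x$, the same holds for $\psi=\langle v,\xi\rangle$, and either choice may be used.

Taylor's formula gives $\psi=\langle v,\Xi(v,x,\xi)\rangle$ with $\Xi=\int_0^1(\partial_v\psi)(sv)\,ds$. For small $v$, the map $\xi\mapsto\Xi$ is a homogeneous diffeomorphism close to the identity. Let $\alpha\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Take its support so small that, for $|v|\in\operatorname{supp}\alpha$, the preceding statements apply and $|\psi|<t_0q(x,\xi)/2$. Define
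$$E(y,x,\mu)=\frac{\alpha(|v|)}{(2\pi)^n}\int_{q(x,\xi)\le\mu}e^{i\psi(y,x,\xi)}\det(\partial_\xi\Xi)\,d\xi,\tag{2.3}$$
$$W_\gamma(y,x,\mu)=d_\gamma\int_G\overline{\gamma(g)}\,E(g^{-1}y,x,\mu)\,dg.\tag{2.4}$$
For the Laplacian and $\psi=\langle v,\xi\rangle$, writing $r_g=\operatorname{dist}(gx,x)$, this is a Bessel integral:
$$W_\gamma(x,x,\mu)=d_\gamma\int_G\overline{\gamma(g)}\,\alpha(r_g)\Big(\frac{\mu}{2\pi r_g}\Big)^{n/2}J_{n/2}(\mu r_g)\,dg.$$

Finally, fix an even $\beta\in C_c^\infty(-t_0,t_0)$ equal to $1$ on $[-t_0/2,t_0/2]$, with inverse Fourier transform $\check\beta$. Put $H=\mathbf 1_{[0,\infty)}$, $H_\beta=\check\beta*H$ and $\Theta=H-H_\beta$. Then $\Theta$ is bounded and rapidly decreasing, and $\widehat\Theta(t)=(1-\beta(t))/(it)$.

## 3. Approximate stabilizers

For $x\in M$ and $r>0$ put
$$G(x,r)=\{g\in G:\operatorname{dist}(gx,x)\le r\},\qquad V(x,r)=\prod_{j=1}^\kappa\frac r{r+\sigma_j(x)}.$$
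Then $G(gx,r)=gG(x,r)g^{-1}$, and $V(x,Lr)\le L^\kappa V(x,r)$ for $L\ge1$. Write $\mathcal U_\varepsilon=\{e^X:|X|\le\varepsilon\}$.

The curve $c(t)=e^{tX}z$ has constant speed $|\widetilde X_z|$. In a chart it satisfies $\ddot c=D\widetilde X(c)\dot c=O(|X||\widetilde X_z|)$. Hence there is $\varepsilon_0\in(0,1)$ such that
$$|e^Xz-z-\widetilde X_z|\ll|X||\widetilde X_z|,\qquad|\widetilde X_z|\ll\operatorname{dist}(e^Xz,z)\le|\widetilde X_z|\qquad(|X|\le\varepsilon_0).\tag{3.1}$$

**Lemma 3.1.** *One has $\operatorname{vol}G(x,r)\asymp V(x,r)$, uniformly in $x$ and $r$.*

*Proof.* The set $\{X:|X|\le\varepsilon_0,\ |\widetilde X_x|\le r\}$ has measure $\asymp V(x,r)$. Its exponential lies in $G(x,r)$, which gives the lower bound.

For the upper bound, cover $G$ by finitely many sets $A_i$ with $A_i^{-1}A_i\subset\mathcal U_{\varepsilon_0}$. If $g_0,g\in A_i\cap G(x,r)$, then $g_0^{-1}g=e^X\in G(x,2r)$ with $|X|\le\varepsilon_0$. By (3.1), $|\widetilde X_x|\ll r$. So $A_i\cap G(x,r)$ has measure $\ll V(x,r)$. ∎

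Let $L\ge1$ and $0<\varepsilon\le\varepsilon_0$. Call $r>0$ *regular for $x$* if
$$G(x,Lr)\subset\mathcal U_\varepsilon\,G(x,\varepsilon r).$$
Since $\mathcal U_\varepsilon$ is invariant under conjugation, this property depends only on the orbit of $x$.

**Lemma 3.2.** *There is $N_\varepsilon$ such that, for every $x$, the irregular scales are covered by at most $N_\varepsilon$ intervals $[\varepsilon r_i/L,\,Lr_i/\varepsilon]$.*

*Proof.* Let $r_1,\dots,r_l$ be irregular with $Lr_{i+1}\le\varepsilon r_i$. Choose $g_i\in G(x,Lr_i)\setminus\mathcal U_\varepsilon G(x,\varepsilon r_i)$. For $j>i$ we have $g_j\in G(x,\varepsilon r_i)$, so $g_ig_j^{-1}\notin\mathcal U_\varepsilon$. Compactness of $G$ therefore bounds $l$ in terms of $\varepsilon$. If $l$ is maximal, every irregular scale lies within a factor $L/\varepsilon$ of some $r_i$. ∎

At a regular scale, chords of the orbit are close to values of short Killing fields.

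**Lemma 3.3.** *Let $r$ be regular for $x$, with $Lr$ small. Let $\varrho\ge0$ be such that no $\sigma_j(x)$ satisfies $r<\sigma_j(x)\le\varrho$. If $y_0,z_0\in Gx$ and $\operatorname{dist}(y_0,z_0)\le Lr$, there is $X\in\mathfrak g$ with*
$$|X|\le\varepsilon,\qquad\varrho|X|\le|\widetilde X_{z_0}|\le CLr,\qquad|y_0-z_0-\widetilde X_{z_0}|\le CL\varepsilon r.$$
*The constant $C$ is independent of $L$, $\varepsilon$ and $\varrho$.*

*Proof.* By regularity, $y_0=e^Ykz_0$ with $|Y|\le\varepsilon$ and $k\in G(z_0,\varepsilon r)$. Thus $\operatorname{dist}(y_0,e^Yz_0)\le\varepsilon r$. From (3.1) we get $|\widetilde Y_{z_0}|\ll Lr$ and $|y_0-z_0-\widetilde Y_{z_0}|\ll L\varepsilon r$.

Let $X$ be the orthogonal projection of $Y$ onto the singular directions at $z_0$ with singular value greater than $\varrho$. Then $\varrho|X|\le|\widetilde X_{z_0}|\le|\widetilde Y_{z_0}|$. The other singular values are at most $r$, so $|\widetilde Y_{z_0}-\widetilde X_{z_0}|\le\varepsilon r$. ∎

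## 4. Concentration of eigenfunctions near an orbit

Fix $f\in C_c^\infty(0,\infty)$ with $0\le f\le1$ and $f=1$ on $[1,2]$. Then $f(hQ)\chi_\mu=\chi_\mu$ for $\mu\ge1$.

**Proposition 4.1.** *One can choose $L,\varepsilon,t_0,C_0$ so that the following holds. If $r=|t|$ is regular for $x$ and $\max(h,\sigma_*)\le r\le t_0$, then*
$$\|\mathbf 1_T\,U(t)f^2(hQ)\Pi_\gamma\,\mathbf 1_T\|_{L^2\to L^2}\ll(h/r)^2,\qquad T=T(x,\varepsilon r).$$

*Proof.* Put $L=L_0+6$ and $h'=h/r$. Since $\mathbf 1_T$ commutes with $\Pi_\gamma$, it suffices to consider $u\in L^2_\gamma(M)$ supported in $T$. Define $D_ku=(\sum_{i_1,\dots,i_k}|\widetilde X_{i_1}\cdots\widetilde X_{i_k}u|^2)^{1/2}$. Then
$$|\widetilde X^ku|\le|X|^kD_ku,\qquad\|D_ku\|_2=|\gamma|^k\|u\|_2.\tag{4.1}$$

Let $\{z_i\}$ be a maximal $\varepsilon r$-separated subset of $Gx$. The balls $B_i=B(z_i,3\varepsilon r)$ have bounded overlap. Choose $0\le\phi_i\in C_c^\infty(B_i)$ with $\partial^\nu\phi_i=O((\varepsilon r)^{-|\nu|})$, such that $\sum\phi_i\le1$ with equality on $T$. We must estimate $\sum_{i,j}\phi_jU(t)f^2(hQ)\phi_iu$.

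The pairs with $\operatorname{dist}(z_i,z_j)>Lr$ involve the kernel only where $\operatorname{dist}(y,z)\ge L_0r$. By (W2) and Schur's test, together they contribute $O(h'^2)\|u\|_2$. Each index belongs to a bounded number of the remaining pairs.

Fix one remaining pair. Take $X$ from Lemma 3.3, with $y_0=z_j$, $z_0=z_i$ and $\varrho=C_0h|\gamma|$. Let $\mathcal L=\langle\xi,\partial_\xi\rangle+\widetilde X$, where $\widetilde X$ acts in $z$. By homogeneity of the phase in (2.2),
$$\mathcal L\Phi=\langle y-z-\widetilde X_z,\xi\rangle-t\zeta=-t\zeta+O(L\varepsilon r)\qquad(y\in B_j,\ z\in B_i).$$
Fix $\varepsilon$ so small that $|\mathcal L\Phi|\ge r/C_1$ on the support of the amplitude, with $C_1$ independent of $C_0$.

Now substitute $y=z_i+ry'$ and $z=z_i+rz'$, and put $\Phi'=\Phi/r$. The new variables range over a bounded set. The phase $\Phi'$ and the cutoffs are bounded in $C^\infty$. So are the coefficients of $\mathcal L$, because $|\widetilde X_{z_i}|\ll r$, and hence so is $w=i/\mathcal L\Phi'$. Moreover $|w|\le C_1$. The operator belonging to our pair becomes
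$$S[a]u(y')=h'^{-n}\iint e^{i\Phi'/h'}a(y',z',\xi)u(z')\,dz'\,d\xi,$$
with $a$ bounded in $C_c^\infty$.

For some fixed $N_1$ one has $\|S[a]\|_{L^2\to L^2}\ll\|a\|_{C^{N_1}}$. To see this, expand $a$ in a Fourier series in $z'$. Each term is a semiclassical Fourier transform followed by an oscillatory integral operator with mixed Hessian $I+O(r)$, to which Hörmander's $L^2$-estimate [16, Theorem 2.1.1] applies.

Put $\mathcal L'=\mathcal L+\operatorname{div}\mathcal L$. Integration by parts gives
$$S[a]u=h'S[\mathcal L'(wa)]u+S[wa](h'\widetilde Xu).$$
Iterate this identity in the last term, and then apply the resulting expansion once more to each summand. This yields
$$S[a]u=h'^2\sum_{k,l\ge0}S\big[\mathcal L'\big(w^{l+1}\mathcal L'(w^{k+1}a)\big)\big](h'\widetilde X)^{k+l}u,\tag{4.2}$$
provided the iterations converge.

The amplitude with indices $k,l$ has $C^{N_1}$-norm $O((2C_1)^{k+l})$. Lemma 3.3 gives $h'|X||\gamma|\le CL/C_0$. Choose $C_0$ so large that $2C_1h'|X||\gamma|\le1/2$. By (4.1), the remainders in the iterations then tend to zero and (4.2) converges absolutely. In the original variables,
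$$\|S[a]u\|_{L^2(B_j)}\ll h'^2\sum_{k\ge0}(k+1)2^{-k}|\gamma|^{-k}\|D_ku\|_{L^2(B_i)},$$
where only $k=0$ occurs if $|\gamma|=0$. Take the $\ell^2$-norm over the pairs, and use bounded overlap and (4.1). ∎

**Theorem 4.2 (Non-concentration near orbits).** *For all $x\in M$, $r>0$, $\mu\ge1$ and $\gamma$,*
$$\|\mathbf 1_{T(x,r)}\,\chi_\mu\Pi_\gamma\|^2_{L^2\to L^2}\ll r+\mu^{-1}+\sigma_*.$$

*Proof.* We may assume $h+\sigma_*\le r\le\varepsilon t_0$. Put
$$B=f(hQ)\Pi_\gamma\mathbf 1_{T(x,r)},\qquad K(t)=B^*U(t)B,\qquad\mathcal M(s)=s\sup_{\tau\in\mathbb R}\|\mathbf 1_{[\tau,\tau+1/s]}(Q)B\|^2.$$
It suffices to show $\mathcal M(1)\ll r$. Clearly
$$\mathcal M(s)\le s,\qquad\mathcal M(s')\le(s'/s)\mathcal M(s)\quad(s\le s').\tag{4.3}$$
We claim that if $r/\varepsilon\le s<s'\le t_0$ and all scales in $(s,s')$ are regular, then
$$\mathcal M(s')\ll\mathcal M(s)+r.\tag{4.4}$$

For $\phi\in\mathcal S(\mathbb R)$, the spectral theorem gives
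$$\frac1{2\pi}\int\widehat\phi(t/s)e^{it\tau}K(t)\,dt=sB^*\phi\big(s(\tau-Q)\big)B.\tag{4.5}$$
The norm of this operator is at most $\mathcal M(s)\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|\phi|$.

Take a Schwartz function $\rho\ge0$ with $\rho\ge1$ on $[-1,0]$ and $\operatorname{supp}\widehat\rho\subset[-1,1]$. By positivity and (4.5),
$$\mathcal M(s')\le\sup_\tau\Big\|\int\widehat\rho(t/s')e^{it\tau}K(t)\,dt\Big\|.$$
Split this integral by a cutoff $\eta(t/s)$, where $\eta\in C_c^\infty$ equals $1$ on $[-1,1]$. The functions $\eta(t)\widehat\rho(st/s')$ are bounded in $C_c^\infty$, so the part containing $\eta$ is $O(\mathcal M(s))$ by (4.5). In the other part $s<|t|<s'$, and $T(x,r)\subset T(x,\varepsilon|t|)$. Proposition 4.1 bounds that part by a multiple of $\int_s^\infty(h/t)^2dt\le r$. This proves (4.4).

By Lemma 3.2, $[r/\varepsilon,t_0]$ splits into at most $2N_\varepsilon+1$ consecutive intervals. Each has either endpoint ratio at most $(L/\varepsilon)^2$, or only regular scales in its interior. Start from $\mathcal M(r/\varepsilon)\le r/\varepsilon$, and apply (4.3) or (4.4) on each interval. We obtain $\mathcal M(t_0)\ll r$, and then $\mathcal M(1)\ll r$ by (4.3). ∎

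**Corollary 4.3 (Point-wise bounds for isotypic clusters).** *Let $\mu\ge1$, $u=\chi_\mu\Pi_\gamma u$ and $\|u\|_2=1$. Then*
$$\|u\|^2_{L^2(B(x,r))}\ll d_\gamma^2(r+h+\sigma_*)V(x,r).\tag{4.6}$$
*Moreover, uniformly for $A$ in bounded subsets of $\Psi^0(M)$,*
$$\sum_{\mu<\mu_j\le\mu+1}|Ae_j(x)|^2\ll R_\gamma(x,\mu).\tag{4.7}$$

*Proof.* Let $v$ be supported in $B(x,r)$. Then $\langle\pi(g)v,v\rangle=0$ for $g\notin G(x,2r)$. By Lemma 3.1,
$$\|\Pi_\gamma v\|_2^2=\langle\Pi_\gamma v,v\rangle\ll d_\gamma^2V(x,r)\|v\|_2^2.$$
Since $\langle u,v\rangle=\langle\mathbf 1_{T(x,r)}u,\Pi_\gamma v\rangle$, Theorem 4.2 implies (4.6). Next, (W1) and (4.6) give
$$|Au(x)|=|Af(hQ)u(x)|\ll h^{-n/2}\sum_{l\ge0}2^{-lN}\|u\|_{L^2(B(x,2^lh))}\ll R_\gamma(x,\mu)^{1/2}.$$
The supremum of $|Au(x)|^2$ over all such $u$ is the left side of (4.7). ∎

## 5. The uniform equivariant local Weyl law

**Theorem 5.1 (Uniform equivariant local Weyl law).** *Let $M$, $G$ and $P$ be as in the introduction. There are constants $C_0,C$ such that, with $R_\gamma$ and $W_\gamma$ defined by (1.2) and (2.4),*
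$$|e_\gamma(y,x,\mu)-W_\gamma(y,x,\mu)|\le C\sqrt{R_\gamma(y,\mu)R_\gamma(x,\mu)}$$
*for all $x,y\in M$, $\gamma\in\widehat G$ and $\mu\ge1$.*

*Proof.* Since $\kappa\le n-1$, we have
$$d_\gamma^2\ll R_\gamma(x,\mu)\le d_\gamma^2\mu^{n-1}.\tag{5.1}$$

We first smooth the main term in $\mu$. Write $\xi=s\omega$ with $q(x,\omega)=1$. Then $E-\check\beta*E$ is an integral over $\omega$, with bounded weight, of
$$\int_0^\infty\Theta(\mu-s)e^{is\psi(y,x,\omega)}s^{n-1}\,ds.$$
The same integral over all of $\mathbb R$ vanishes, because $\widehat\Theta=0$ near $\psi(y,x,\omega)$. The integral over $s<0$ is $O(1)$. Hence $W_\gamma-\check\beta*W_\gamma=O(d_\gamma^2)$, which is acceptable by (5.1).

Let $\widetilde U(t)$ be the operator with kernel
$$\int e^{-it\mu}\,d_\mu E(y,x,\mu)=\frac{\alpha(|v|)}{(2\pi)^n}\int e^{i\psi-itq(x,\xi)}\det(\partial_\xi\Xi)\,d\xi.$$
The substitution $\xi\mapsto\Xi$ shows that $\widetilde U(0)=I$ exactly. By (W3) and the composition theorem for Fourier integral operators, $A(t)=U(-t)\widetilde U(t)$ lies in $\Psi^0(M)$ for $|t|\le t_0$.

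This family is smooth with values in $\Psi^0(M)$. Indeed, $\partial_t^kA=U(-t)(\partial_t+iQ)^k\widetilde U$, and $\partial_t+iQ$ does not raise the order, since its symbol vanishes on the canonical relation. Therefore
$$A_\tau=\Big(\frac1{2\pi}\int\beta(t)e^{it\tau}A(t)\,dt\Big)^*$$
decreases rapidly in $\Psi^0(M)$ as $|\tau|\to\infty$, and $\int A_\tau\,d\tau=I$.

The $\mu$-derivative of $\check\beta*W_\gamma$ is the kernel of $\frac1{2\pi}\int\beta(t)e^{it\mu}\Pi_\gamma U(t)A(t)\,dt$. This kernel is $\sum_je_j(y)\overline{A_{\mu-\mu_j}e_j(x)}$. Integrating from $-\infty$ to $\mu$ and using $\int A_\tau\,d\tau=I$, we find
$$(e_\gamma-\check\beta*W_\gamma)(y,x,\mu)=\int_{\mathbb R}\Big(\sum_{\mu_j\le\mu}-\sum_{\mu_j\le\mu-\tau}\Big)e_j(y)\overline{A_\tau e_j(x)}\,d\tau.\tag{5.2}$$

Eigenvalues $\mu_j\le1$ contribute $O(1)$. The others in (5.2) lie in $O(1+|\tau|)$ intervals $(\nu,\nu+1]$ with $\nu\ge1$ and $|\nu-\mu|\le|\tau|$.

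Write $R'_\gamma$ for (1.2) with the constant of Section 4, and take the $C_0$ of the theorem twice as large. If $|\tau|\le\mu/2$, then $R'_\gamma(x,\nu)\ll R_\gamma(x,\mu)$. Otherwise (5.1) gives $R'_\gamma(x,\nu)\ll(1+|\tau|)^{n-1}R_\gamma(x,\mu)$.

Apply the Cauchy–Schwarz inequality and (4.7) on each interval. The integrand in (5.2) is then $O\big((1+|\tau|)^{-2}\big)\sqrt{R_\gamma(y,\mu)R_\gamma(x,\mu)}$, and the theorem follows. ∎

**Remark 5.2.** A main term of the form $c(x)\mu^{n-\kappa_x}$ cannot achieve this uniformity, even for finite groups. For the reflection $x\mapsto-x$ of $\mathbb R/2\pi\mathbb Z$ and trivial $\gamma$, one has
$$e_\gamma(x,x,\mu)=\frac\mu{2\pi}+\frac{\sin2\mu x}{4\pi x}+O(1)\qquad\text{near }x=0.$$
In particular, the constant in (1.1) need not stay bounded near exceptional orbits, although boundedness there is asserted in [13].

## 6. The equivariant counting function

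From now on $\gamma$ is fixed, and constants may depend on it.

Let a compact Lie group $K$ act isometrically on a connected complete Riemannian manifold $Y$, with principal orbits of codimension $d$. Fix a compact set of pairs $(x,k)\in Y\times K$ on which $\operatorname{dist}(x,kx)$ is less than the injectivity radius at $x$. Consider smooth amplitudes $b(x,k,v)$ supported over this set that are Schwartz functions of $v\in T_xY$, together with all derivatives. Put
$$I_h(b)=h^{-\dim Y}\int_Y\int_Kb\big(x,k,h^{-1}\exp_x^{-1}(kx)\big)\,dk\,dx.$$

**Lemma 6.1.** *There are a continuous linear form $\Lambda$ and a continuous seminorm $\|\cdot\|$ such that $|I_h(b)-h^{-d}\Lambda(b)|\le h^{1-d}\|b\|$ for $0<h\le1$.*

*Proof.* By induction on the dimension and the number of components, we may assume the lemma for all proper closed subgroups of $K$. An amplitude depending smoothly on $h\in[0,1]$ can be treated by writing it as $b_0+hb'_h$ with $b'_h$ bounded. All errors below are controlled by finitely many seminorms of $b$.

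*Reduction to a slice.* Localize near a point $x_0$ with stabilizer $K_0$ and slice representation $W$. Let $\mathfrak m$ be a complement of the Lie algebra of $K_0$. Up to $O(h^\infty)$, only $k$ near $K_0$ contribute. Write
$$x=e^{X}\exp_{x_0}w,\qquad k=e^Xe^Zk_0e^{-X},$$
with $X,Z\in\mathfrak m$ and $w\in W$ small, and $k_0\in K_0$. Then $kx=e^Xe^Z\exp_{x_0}(k_0w)$. Taylor's formula gives $\exp_x^{-1}(kx)=\mathsf A\cdot(Z,k_0w-w)$ with a smooth invertible matrix $\mathsf A$.

Substitute $Z=hZ'$ and integrate over $X$ and $Z'$. The result is
$$h^{-\dim W}\int_W\int_{K_0}\tilde b_h\big(w,k_0,(k_0w-w)/h\big)\,dk_0\,dw,$$
with an amplitude smooth in $h\in[0,1]$. The principal $K_0$-orbits in $W$ again have codimension $d$. By induction, the lemma therefore holds for amplitudes supported away from the fixed points of $K$.

It remains to treat a linear action of $K$ on $W$. Integrating over the fixed subspace $W^K$ produces a factor $h^{-\dim W^K}$ and lowers $d$ by $\dim W^K$. So we may assume $W^K=0$. The case $W=0$ is trivial, so let $d\ge1$.

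*The case $d\ge2$.* Take a dyadic partition $1=\sum_l\phi(2^l|w|)$, and put $b_l(w,k,v)=\phi(|w|)b(2^{-l}w,k,v)$. The $l$-th piece of $I_h(b)$ equals $I_{2^lh}(b_l)$. The $b_l$ vanish for $l$ below a fixed bound, form a bounded family, and are supported away from the only fixed point. Hence
$$I_{2^lh}(b_l)=(2^lh)^{-d}\Lambda(b_l)+O\big((2^lh)^{1-d}\big)\qquad(2^lh\le1).$$
The other pieces are supported in $|w|\ll h$ and together contribute $O(1)$. Since $d\ge2$, the errors sum to $O(h^{1-d})$. The lemma follows with $\Lambda(b)=\sum_l2^{-ld}\Lambda(b_l)$.

*The case $d=1$.* Here the preceding sum would lose a logarithm, which a symmetry removes. The group $K$ is transitive on the unit sphere $S\subset W$. Thus $(\omega,k)\mapsto(\omega,k\omega)$ is a proper submersion onto $S\times S$. Integrating over its fibres, and writing $e=\dim W$, we get
$$I_h(b)=h^{-e}\int_0^\infty r^{e-1}\iint_{S\times S}B\big(r,\omega,\omega',r(\omega'-\omega)/h\big)\,d\omega\,d\omega'\,dr.$$
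Here $B(r,\omega,\omega',v)$ is a constant multiple of the mean of $b(r\omega,k,v)$ over $\{k:k\omega=\omega'\}$. It is smooth, and
$$B(0,-\omega,-\omega',v)=B(0,\omega,\omega',v).\tag{6.1}$$

The range $r\le h$ contributes $O(1)$. So does the range $|\omega'-\omega|\ge c$, by rapid decay in $v$. Near the diagonal use the coordinates $\nu=(\omega+\omega')/|\omega+\omega'|$ and $z=\omega'-\omega\in\nu^\perp$. The density depends only on $|z|$. Absorb it, together with a cutoff in $|z|$, into an amplitude $\tilde B(r,\nu,z,v)$. Rescaling $z$ gives
$$I_h(b)=h^{-1}\int_h^\infty\Gamma(r,h/r)\,dr+O(1),\qquad\Gamma(r,\eta)=\int_S\int_{\nu^\perp}\tilde B(r,\nu,\eta z,z)\,dz\,d\nu.$$

The function $\Gamma$ is smooth and vanishes for large $r$. By (6.1) and the substitution $\nu\mapsto-\nu$, the function $\Gamma(0,\cdot)$ is even. Consequently $\Gamma(r,\eta)=\Gamma(r,0)+O(r|\eta|+\eta^2)$ for $|\eta|\le1$. This yields $I_h(b)=h^{-1}\int_0^\infty\Gamma(r,0)\,dr+O(1)$. ∎

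We return to $M$, and put $d=n-\kappa$ and $\langle s\rangle=1+|s|$.

**Proposition 6.2.** *Let $f\in C_c^\infty(0,\infty)$. There are $t_0>0$ and a function $\ell(s)=O(\langle s\rangle^{-2})$ such that*
$$\operatorname{tr}\big(U(hs)f(hQ)\Pi_\gamma\big)=h^{-d}\ell(s)+O\big(h^{1-d}\langle s\rangle^{-2}\big),\qquad|hs|\le t_0.$$

*Proof.* Let $A$ be as in (W2), possibly depending smoothly on $t=hs$. An operator $B$ with smooth kernel satisfies
$$\operatorname{tr}(B\Pi_\gamma)=d_\gamma\iint\overline{\gamma(g)}B(x,gx)\,dx\,dg.$$
In (2.2), move the factor $e^{-is\zeta(hs,y,\xi)}$ into the amplitude. The new amplitude differs from its value at $h=0$ by $O(h\langle s\rangle^{k+2})$ in $C^k$. Moreover, $z-y$ is a smooth invertible matrix times $\exp_y^{-1}z$. After integration in $\xi$, Lemma 6.1 applies and gives
$$\operatorname{tr}\big(U(hs)A\Pi_\gamma\big)=h^{-d}\ell_A(s)+O\big(h^{1-d}\langle s\rangle^{N_0}\big),\qquad\ell_A(s)=O(\langle s\rangle^{N_0}).\tag{6.2}$$
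The exponent $N_0$ does not depend on $A$. We must turn this growth in $s$ into decay.

Split $f(hQ)$ into finitely many operators $A$ with small microsupports. Let $\Omega$ be the set of covectors that annihilate the orbits. Off $\Omega$, the operator $-h^2\sum\widetilde X_i^2$ is elliptic, while on $L^2_\gamma(M)$ it equals $h^2|\gamma|^2$. So the pieces microsupported off $\Omega$ contribute $O(h^\infty)$.

Now let $z_0\in\Omega\setminus0$. At $z_0$, the canonical one-form vanishes on the tangent space of $Gz_0$, and takes the value $q(z_0)>0$ on the Hamilton field $H_q$. With respect to an invariant metric on $T^*M$, the component $w_0$ of $H_q(z_0)$ normal to $Gz_0$ is therefore non-zero. It is fixed by the stabilizer of $z_0$. Hence the formula $\theta(g\exp_{z_0}w)=\langle w,w_0\rangle$, for small normal vectors $w$, defines an invariant function with $H_q\theta(z_0)\ne0$.

Cut off $\theta$ invariantly, quantize it, and average over $G$. This gives an operator $\widehat\theta$ that commutes with $\Pi_\gamma$. We have
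$$[\widehat\theta,U(t)]=tU(t)C_t,\qquad C_t=\int_0^1U(-\tau t)\,i[Q,\widehat\theta]\,U(\tau t)\,d\tau.$$
By Egorov's theorem, $C_t$ is a pseudodifferential operator, elliptic near $z_0$ for small $t$. If $A$ is microsupported near $z_0$, write $A=C_tB+O(h^\infty)$. The identity $\operatorname{tr}([\widehat\theta,U(t)B]\Pi_\gamma)=0$ then gives, for $|s|\ge1$,
$$\operatorname{tr}(U(t)A\Pi_\gamma)=s^{-1}\operatorname{tr}(U(t)A_1\Pi_\gamma)+O(h^\infty),\qquad A_1=-h^{-1}[\widehat\theta,B].$$

The operator $A_1$ is of the same kind as $A$, and its microsupport is no larger. Repeat this step $N_0+2$ times, and then apply (6.2). The $O(h^\infty)$-terms are harmless because $|s|\le t_0/h$. For $|s|\le1$, use (6.2) directly. ∎

**Theorem 6.3 (Equivariant Weyl law with sharp remainder).** *For every $\gamma\in\widehat G$ there is a constant $c_\gamma$ such that*
$$N_\gamma(\mu)=c_\gamma\mu^{n-\kappa}+O_\gamma(\mu^{n-\kappa-1}).$$

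The constant is necessarily the one computed in [3, 6, 12].

*Proof.* Take $0\le f\in C_c^\infty(0,\infty)$ equal to $1$ near $1$, and take $t_0$ from Proposition 6.2. Let $\rho\ge0$ be a Schwartz function with $\rho\ge1$ on $[-1,0]$ and $\operatorname{supp}\widehat\rho\subset(-t_0,t_0)$. For large $\mu$,
$$N_\gamma(\mu+1)-N_\gamma(\mu)\le\frac h{2\pi}\int\widehat\rho(hs)e^{is}\operatorname{tr}\big(U(hs)f(hQ)\Pi_\gamma\big)\,ds\ll\mu^{d-1}.$$
It follows that $\sum_j|\Theta(\mu-\mu_j)|\ll\mu^{d-1}$. Next, note the identity
$$H_\beta(\tau)=H_\beta(h\tau)+\frac1{2\pi i}\int\big(\beta(hs)-\beta(s)\big)e^{ihs\tau}\frac{ds}s.$$

The function $f_1(\lambda)=(1-f(\lambda))H(1-\lambda)+f(\lambda)H_\beta(1-\lambda)$ is smooth, constant near $0$, and zero for large $\lambda$. The two preceding facts give
$$N_\gamma(\mu)=\operatorname{tr}\big(f_1(hQ)\Pi_\gamma\big)+\frac1{2\pi i}\int\big(\beta(hs)-\beta(s)\big)e^{is}\operatorname{tr}\big(U(hs)f(hQ)\Pi_\gamma\big)\frac{ds}s+O(\mu^{d-1}).$$
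By (W1) and Lemma 6.1, the first term is $ch^{-d}+O(h^{1-d})$. By Proposition 6.2, the second is
$$\frac{h^{-d}}{2\pi i}\int(1-\beta(s))e^{is}\ell(s)\frac{ds}s+O(h^{1-d}).\qquad∎$$

## 7. Equivariant $L^p$-bounds for singular group actions

In this section we assume that the co-spheres $\{q(x,\cdot)=1\}$ have definite second fundamental form. Put
$$\delta_1(p)=\max\Big(n_1\vartheta-\frac12,\ \frac{n_1-1}2\,\vartheta\Big).$$

We use the following estimate of Koch–Tataru–Zworski [10, Sections 3 and 5]. Let $\mathsf p(w,\eta)$ be a real symbol on $T^*\mathbb R^{n_1}$, bounded with all derivatives. Suppose that, for $w$ near a compact set $\mathcal K$, one has $\partial_\eta\mathsf p\ne0$ on $\{\eta:\mathsf p(w,\eta)=0\}$, and that this hypersurface has non-degenerate second fundamental form. Then for $\chi\in C_c^\infty$, $\operatorname{supp}v\subset\mathcal K$ and $2\le p\le\infty$,
$$\|\chi(hD)v\|_p\ll h^{-\delta_1(p)}\big(\|v\|_2+h^{-1}\|\mathsf p(w,hD)v\|_2\big).\tag{7.1}$$
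The constant is uniform in bounded families of symbols that satisfy the hypotheses uniformly.

Fix a non-decreasing $F\in C^\infty(\mathbb R)$ with $F(\lambda)=\lambda-1$ on $[1/2,2]$, constant for $\lambda\le1/4$ and for $\lambda\ge3$. Up to a multiple of the identity, $F(hQ)$ is an operator as in (W1). Put $k=n-n_1$.

**Lemma 7.1.** *For each $c_0>0$ there is $c_1>0$ with the following property. Let $h\le r\le1$ and $\sigma_k(x)\ge c_0r$, the latter condition being void if $k=0$. If $u=\chi_\mu\Pi_\gamma u$ and $\|u\|_2\le1$, then*
$$\|u\|_{L^p(B(x,c_1r))}\ll r^{-n\vartheta}(r/h)^{\delta_1(p)}\big(rV(x,r)\big)^{1/2}.$$

*Proof.* Choose $Y_1,\dots,Y_k\in\mathfrak g$ with $|Y_i|\le1/c_0$, such that the vectors $r^{-1}\widetilde Y_{i,x}$ are orthonormal. Identify their orthogonal complement with $\mathbb R^{n_1}$, and set
$$\Psi(s,w)=e^{s_1Y_1}\cdots e^{s_kY_k}\exp_x(rw).$$
In normal coordinates at $x$ dilated by $1/r$, the fields $\widetilde Y_i$ are bounded in $C^\infty$, and $d\Psi(0)$ is orthogonal. So $\Psi$ is a chart with uniform bounds on a fixed ball. Let $\phi$ be a cutoff in this ball, equal to $1$ on $\Psi^{-1}(B(x,c_1r))$. Put
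$$v=\phi\cdot(u\circ\Psi),\qquad h'=h/r,\qquad\mathsf m=r^{-n/2}\big(rV(x,r)\big)^{1/2}\gg1.$$
By (4.6), $\|v\|_2\ll\mathsf m$.

In this chart, $F(hQ)$ is an $h'$-pseudodifferential operator with uniform bounds. Its principal symbol $\mathsf p(s,w,\varsigma,\eta)$ is the transform of $F(q)$, which we cut off outside a neighbourhood of $\operatorname{supp}\phi$. By (2.1), and (4.6) applied to the balls $B(x,2^lr)$, the values of $u$ outside the chart contribute $O(h'^\infty\mathsf m)$ on $\operatorname{supp}\phi$.

We have $F(hQ)u=h(Q-\mu)u$, and (4.6) applies to $(Q-\mu)u$ as well. Commuting with $\phi$ gives
$$\|\mathsf p(s,w,h'D_s,h'D_w)v\|_2\ll h'\mathsf m.$$
In the same way, $u=f(hQ)u$ gives $v=\chi(h'D_w)v+O_{L^p}(h'^\infty\mathsf m)$ if $\chi=1$ on a large ball.

The derivative $\partial_{s_i}(u\circ\Psi)$ is a combination of the functions $(\widetilde X_ju)\circ\Psi$, with coefficients bounded in $C^\infty$. Each $\widetilde X_ju$ lies in the range of $\chi_\mu\Pi_\gamma$ and has norm at most $|\gamma|$. Hence all the estimates for $v$ also hold for every $\partial_s^\nu v$.

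Write $\mathsf p-\mathsf p|_{\varsigma=0}=\sum\mathsf p_i\varsigma_i$ with bounded symbols $\mathsf p_i$. We conclude that
$$\|\partial_s^\nu v\|_2+h'^{-1}\|\mathsf p(s,w,0,h'D_w)\partial_s^\nu v\|_2\ll\mathsf m.$$
The zero set of $\mathsf p(s,w,0,\cdot)$ is the section of a strictly convex co-sphere by a linear subspace, so it is uniformly strictly convex. Apply (7.1) for each $s$, and then Sobolev's inequality in $s$. This gives $\|v\|_p\ll h'^{-\delta_1(p)}\mathsf m$. Returning to $M$ multiplies the norm by a factor $\asymp r^{n/p}$. ∎

**Theorem 7.2 ($L^p$-bounds for arbitrary actions).** *Assume that the co-spheres are strictly convex in the above sense. For $2\le p\le\infty$ and $\mu\ge2$,*
$$\|\chi_\mu\Pi_\gamma\|_{L^2\to L^p}\le C_{\gamma,p}\,\mu^{\delta_G(p)},$$
*unless $n_0>n_1$ and*
$$p=p_*=\frac{2(2n_0-n_1+1)}{2n_0-n_1-1}.$$
*In that case the bound holds with an additional factor $(\log\mu)^{1/p}$.*

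*Proof.* Let $u$ be as in Lemma 7.1. Only finitely many orbits have dimension less than $k$. Outside fixed neighbourhoods of them, $\sigma_k\gg1$, and Lemma 7.1 with $r=1$ gives the bound $\mu^{\delta_1(p)}$ there. This settles the case $n_0=n_1$.

Let $O$ be one of those orbits, with codimension $n'\le n_0$. In a tubular neighbourhood of $O$, dilation of the normal fibres by $r\le1$ is equivariant, and it shrinks no tangent vector by more than a factor $\asymp r$. Since $\sigma_k\gg1$ on the boundary of the tube, the min-max principle gives $\sigma_k(x)\gg\operatorname{dist}(x,O)$. Also $V(x,r)\ll r^{n-n'}$ near $O$, because the first $n-n'$ singular values are bounded below there.

For $r\ge h$, the shell $r\le\operatorname{dist}(x,O)\le2r$ is covered by $O(r^{n'-n})$ balls to which Lemma 7.1 applies. The $L^p$-norm of $u$ on the shell is therefore at most a constant times
$$r^{1/2-n'\vartheta}(r/h)^{\delta_1(p)}\le r^{1/2-n_0\vartheta}(r/h)^{\delta_1(p)}.\tag{7.2}$$
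On the set $\operatorname{dist}(x,O)\le h$, (4.7) gives $|u|^2\ll h^{1-n'}$. This set has volume $O(h^{n'})$, so (7.2) holds there with $r=h$.

For dyadic $r\in[h,1]$, the right sides of (7.2) form a geometric progression from $\mu^{n_0\vartheta-1/2}$ to $\mu^{\delta_1(p)}$. The larger of these two numbers is $\mu^{\delta_G(p)}$. When $n_0>n_1$, the ratio equals $1$ only for $p=p_*$. Summation in $\ell^p$ finishes the proof. ∎

**Example 7.3.** The two-torus acts on $S^4\subset\mathbb C^2\oplus\mathbb R$ with two fixed points and infinitely many circle orbits. Thus $n_0=4$, $n_1=3$ and $\delta_G(p)=\max(4\vartheta-\frac12,\vartheta)$. The two regimes meet at $p_*=3$, whereas without symmetry they meet at $10/3$.

## 8. Sharpness

We first show that the dependence of $R_\gamma$ on $x$ and $\mu$ cannot be improved, for any action.

**Proposition 8.1.** *Let $\gamma$ be trivial. Uniformly in $x\in M$ and in all sufficiently large $\mu$,*
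$$\sup_{\nu\le\mu}\ \sum_{\nu<\mu_j\le\nu+1}|e_j(x)|^2\asymp R_\gamma(x,\mu).$$

*Proof.* For trivial $\gamma$, the function $R_\gamma(x,\cdot)$ is non-decreasing. So the upper bound follows from (4.7).

Choose a maximal family of points $g_ix$ with mutual distances greater than $2r$. The sets $g_iG(x,r)$ are disjoint, and the balls $B(g_ix,3r)$ cover $T(x,r)$. By Lemma 3.1, $\operatorname{vol}T(x,r)\ll r^n/V(x,r)$.

Let $f\in C_c^\infty(-1,1)$ equal $1$ near $0$, with $0\le f\le1$. Consider the invariant function $\phi(y)=\big(1-\operatorname{dist}(y,Gx)/(Lh)\big)_+$. It satisfies $|\phi(y)-1|\le\operatorname{dist}(x,y)/(Lh)$, so (W1) gives $f(hQ)\phi(x)=1+O(h+1/L)$. For a large fixed $L$ and small $h$,
$$\tfrac14\le|f(hQ)\phi(x)|^2\le e_\gamma(x,x,\mu)\|\phi\|_2^2\ll e_\gamma(x,x,\mu)\,h^n/V(x,h).$$
Hence $e_\gamma(x,x,\mu)\gg\mu R_\gamma(x,\mu)$, and some unit interval carries $\gg R_\gamma(x,\mu)$. ∎

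For the Laplacian on a round sphere, a unit interval contains a bounded number of distinct eigenvalues of $Q$. Then $e_\gamma(x,x,\cdot)$ has jumps of size $\gg R_\gamma$. No main term continuous in $\mu$ can therefore give a remainder of smaller order in Theorem 5.1. The same reasoning applies to Theorem 6.3.

The two factors in (1.2) that depend on $\gamma$ are also needed. Let $G$ act on the first factor of the Riemannian product $G\times S^d$. For the Laplacian, $e_\gamma(x,x,\cdot)$ has jumps of size $\asymp d_\gamma^2\mu^{d-1}$ when $|\gamma|\le\mu/2$.

Next, let the circle act on the first factor of $\mathbb T^2$, and let $Q=q(D)$, where $q(\xi)=|\xi_1|$ in a cone around the $\xi_1$-axis. The eigenvalue $\mu=|\gamma|$ has multiplicity $\gg\mu$ in $L^2_\gamma$. This saturates the factor $1+\mu\sigma_*$.

**Proposition 8.2.** *If $L^2_\gamma(M)\ne0$, then for $2\le p\le\infty$ and large $\mu$,*
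$$\sup_{\nu\le\mu}\|\chi_\nu\Pi_\gamma\|_{L^2\to L^p}\gg\mu^{\delta_G(p)}.$$

*Proof.* By duality and Hölder's inequality, every non-zero $u\in L^2_\gamma(M)$ satisfies
$$\|\chi_\nu\Pi_\gamma\|_{L^2\to L^p}\ge(\operatorname{vol}\operatorname{supp}u)^{-\vartheta}\,\|\chi_\nu u\|_2/\|u\|_2.\tag{8.1}$$
The principal orbits are dense, and $\gamma$ occurs in $L^2$ of a principal orbit. So every non-empty invariant open set supports a non-zero smooth function of type $\gamma$.

Take such a function in a tube around an orbit of codimension $n_0$, and contract it by the factor $h$ in the normal fibres. The resulting $u$ satisfies $\operatorname{vol}\operatorname{supp}u\ll h^{n_0}$ and $\|Qu\|_2\ll h^{-1}\|u\|_2$. Thus $\|\chi_\nu u\|_2\gg h^{1/2}\|u\|_2$ for some $\nu\le C/h$. By (8.1), this gives the exponent $n_0\vartheta-\frac12$.

The orbits of codimension $n_1$ accumulate at some orbit. Hence one of them, say $O$, lies in the boundary $\Sigma$ of a small invariant tube around that orbit. Solve $q(y,dS)=1$ near $\Sigma$, with $S=0$ on $\Sigma$ and $S$ increasing outwards. By uniqueness, $S$ is invariant. The invariant field $Z=\partial_\xi q(y,dS)$ satisfies $ZS=1$, so its flow gives equivariant collar coordinates $(S,y')$ with $y'\in\Sigma$. In particular, principal orbits are dense in $\Sigma$.

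Choose a non-zero smooth function of type $\gamma$ on $\Sigma$, supported near $O$. Contract it by $h^{1/2}$ in the $n_1-1$ directions normal to $O$, and call the result $b_h$. With a fixed cutoff $\phi$, put $a_h=\phi(S)b_h(y')$ and $u=e^{iS/h}a_h$.

Extend $S$ smoothly to $M$. Near $\Sigma$, the operator $e^{-iS/h}F(hQ)e^{iS/h}$ has principal symbol $F(q(y,dS+\eta))=\langle Z,\eta\rangle+O(|\eta|^2)$. Therefore
$$\|F(hQ)u\|_2\ll h\|a_h\|_2+h\|Za_h\|_2+h^2\|a_h\|_{H^2}\ll h\|u\|_2.$$
It follows that $\|\chi_\nu u\|_2\gg\|u\|_2$ for some $\nu=h^{-1}+O(1)$. Since $\operatorname{vol}\operatorname{supp}u\ll h^{(n_1-1)/2}$, (8.1) gives the exponent $\frac{n_1-1}2\vartheta$. ∎

Finally, let $\mathrm{SO}(2)$ act on $S^2$ by rotations. Then $n_0=2$, $n_1=1$, $p_*=4$ and $\delta_G(4)=0$. Normalized zonal harmonics have $L^4$-norm $\asymp(\log\mu)^{1/4}$, so the logarithm in Theorem 7.2 cannot be omitted in general.

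## References

1. G. E. Bredon, *Introduction to compact transformation groups*, Academic Press, 1972.
2. J. Brüning, *Zur Eigenwertverteilung invarianter elliptischer Operatoren*, J. reine angew. Math. 339 (1983), 82–96.
3. J. Brüning and E. Heintze, *Representations of compact Lie groups and elliptic operators*, Invent. Math. 50 (1979), 169–203.
4. J. Brüning and E. Heintze, *The asymptotic expansion of Minakshisundaram–Pleijel in the equivariant case*, Duke Math. J. 51 (1984), 959–980.
5. J. Cheeger and A. Naber, *Lower bounds on Ricci curvature and quantitative behavior of singular sets*, Invent. Math. 191 (2013), 321–339.
6. H. Donnelly, *G-spaces, the asymptotic splitting of $L^2(M)$ into irreducibles*, Math. Ann. 237 (1978), 23–40.
7. J. J. Duistermaat and V. W. Guillemin, *The spectrum of positive elliptic operators and periodic bicharacteristics*, Invent. Math. 29 (1975), 39–79.
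8. L. Hörmander, *The spectral function of an elliptic operator*, Acta Math. 121 (1968), 193–218.
9. V. Ivrii, *Microlocal analysis and precise spectral asymptotics*, Springer, 1998.
10. H. Koch, D. Tataru and M. Zworski, *Semiclassical $L^p$ estimates*, Ann. Henri Poincaré 8 (2007), 885–916.
11. R. Mandel and D. Oliveira e Silva, *The Stein–Tomas inequality under the effect of symmetries*, arXiv:2106.08255.
12. P. Ramacher, *Singular equivariant asymptotics and Weyl's law*, J. reine angew. Math. 716 (2016), 29–101.
13. P. Ramacher, *The equivariant spectral function of an invariant elliptic operator. $L^p$-bounds, caustics, and concentration of eigenfunctions*, arXiv:1512.02193.
14. P. Ramacher, *Addendum to "The equivariant spectral function of an invariant elliptic operator"*, arXiv:1809.03687.
15. A. Seeger and C. D. Sogge, *Bounds for eigenfunctions of differential operators*, Indiana Univ. Math. J. 38 (1989), 669–682.
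16. C. D. Sogge, *Fourier integrals in classical analysis*, Cambridge University Press, 1993.
17. M. Tacy, *$L^p$ estimates for joint quasimodes of semiclassical pseudodifferential operators*, Israel J. Math. 232 (2019).
18. S. Zelditch, *Kuznecov sum formulae and Szegő limit formulae on manifolds*, Comm. Partial Differential Equations 17 (1992), 221–260.
19. M. Zworski, *Semiclassical analysis*, American Mathematical Society, 2012.
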